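\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,hyperref}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\di{\partial}\def\de{\delta}\def\De{\Delta}\def\ga{\gamma}\def\si{\sigma}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\La{\Lambda}\def\ka{\kappa}\def\te{\theta}
\def\hf{\hat f}\def\ls{\lesssim}\def\gs{\gtrsim}\def\one{\mathbf{1}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\title[Blow-analytic bi-Lipschitz trivializations]{Bi-Lipschitz trivial families of holomorphic map-germs admit blow-analytic bi-Lipschitz trivializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
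Let $f_t:(\C^n,o)\to(\C^\ell,o)$ be a holomorphic family of map-germs with arbitrary singularities. Suppose it is bi-Lipschitz contact trivial, by homeomorphisms that are merely continuous in $t$. We prove that it is then contact-trivialized by a bi-Lipschitz homeomorphism which is holomorphic in $t$, subanalytic (semialgebraic if $f$ is Nash), and real-analytic after blowups of the special fibre.

Thus bi-Lipschitz contact triviality, its strong (vector field) version and its subanalytic version coincide, and they imply blow-analytic triviality. All are equivalent to the equimultiplicity of one iterated discriminant ideal.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:(\C^n\times\C^m,o)\to(\C^\ell,o)$ be holomorphic. We view it as a family of germs $f_t=f(\cdot,t)$, with $f_t(o)=0$ and $f_o\not\equiv0$. The zero sets $V(f_t)$ may have any codimension, non-isolated singularities and non-reduced components.

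Call the family {\em Lipschitz trivial} if there is a homeomorphism germ $(x,t)\mapsto(\phi_t(x),t)$, with $\phi_o=Id$ and $\phi_t(o)=o$, such that
\begin{equation}\label{Eq.Triv}
\text{the maps $\phi_t$ are bi-Lipschitz,\quad and}\quad C^{-1}|f_o|\le|f_t\circ\phi_t|\le C|f_o|,
\end{equation}
with all the constants independent of $t$. Every bi-Lipschitz contact (or right) trivialization gives such maps.

\subsection{} The known methods produce trivializations of quite different kinds.
\begin{itemize}
\item One can integrate Lipschitz vector fields, along a Lipschitz stratification \cite{Mo} or for weighted-homogeneous germs \cite{FR}, \cite{CSS}. The flows need not be subanalytic. This ``strong" triviality is a priori more restrictive than bi-Lipschitz triviality, see \cite[\S1]{PP2}.
\item Valette \cite{Va} constructs semialgebraic bi-Lipschitz trivializations, for generic values of the parameter.
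\item Blow-analytic trivializations go back to Kuo \cite{Ku}, see also \cite{FP}. Parusi\'nski and P\u aunescu \cite{PP1} trivialize Zariski equisingular families by subanalytic arc-analytic maps, holomorphic in $t$. These constructions give no bi-Lipschitz bound.
\item Kerner and Mendes \cite{KM} obtain Lipschitz bounds and analyticity (in weighted-polar coordinates) at once. They treat higher order perturbations of a weighted-homogeneous ICIS with trivial obstruction locus, and replace vector fields by the implicit function theorem.
\end{itemize}
Does Lipschitz triviality by itself force a trivialization with all these properties? The generic theorems say nothing about a prescribed fibre $f_o$. Comparisons of the various notions of Lipschitz equisingularity were available in low dimensions, through Zariski equisingularity: for plane curves \cite{PT}, and for surfaces in $\C^3$, \cite{NP}, \cite{PP2}.

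\subsection{} We answer this question in all dimensions.

\noindent{\bf Theorem \ref{Thm.Main}} (roughly): {\em Every Lipschitz trivial family is contact-trivialized by a bi-Lipschitz homeomorphism that is holomorphic in $t$, subanalytic, and real-analytic after a sequence of blowups of $(\C^n,o)$. If $f$ is Nash, it is semialgebraic and blow-Nash. Moreover, Lipschitz triviality is equivalent to an explicit algebraic condition.}

Hence such a family is trivialized by Lipschitz vector fields, and all the real-analytic arcs deform simultaneously with constant tangency orders (Corollary \ref{Cor.Arcs}). Likewise, a family of complex-analytic {\em sets} that is trivialized by Lipschitz vector fields has a subanalytic, blow-analytic, bi-Lipschitz trivialization (Corollary \ref{Cor.Sets}).

\begin{Remark}
\begin{enumerate}[\bf i.]
\item No stratification is assumed, and the parameter value is not assumed generic.
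\item The proof is complex-analytic. A real family is covered only if its complexification is Lipschitz trivial.
\item We do not know whether the norm estimate in \eqref{Eq.Triv} can be replaced, for reduced hypersurfaces, by $\phi_t(V(f_o))=V(f_t)$.
\end{enumerate}
\end{Remark}

\subsection{The method} In \S\ref{Sec.Derived} we attach to $f$ a {\em derived map} $f'$, made of discriminants and resultants on all generic slices. Iteration gives a tower, modelled on Zariski's \cite{Za}. In \S\ref{Sec.Invariance} we show that \eqref{Eq.Triv} passes from $f$ to $f'$. The reason is that the metric data of $f$ determine $|f'|$ up to finitely many possibilities, and continuity in $t$ then selects one. In \S\ref{Sec.Trivialization} we discard the given $\phi_t$ and climb back up the tower, solving one implicit function equation at each level.

Several ideas are borrowed. Correcting a trivialization dimension by dimension is Mostowski's scheme \cite{Mo}. The use of transposed gradients and the Cauchy--Binet formula follows \cite{KM}. High even powers as arc-analytic weights appear in \cite{PP1}. Approximate translation invariance on balls, and its improvement by analyticity, have a valued field counterpart in \cite{CH}.

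\subsection{Notations and conventions}\label{Sec.Notations}
\begin{enumerate}[\bf i.]
\item We work with small representatives of germs, and write $p=(x,t)$. The symbols $\di^\al,\nabla$ denote derivatives in $x$, while $D$ is the total differential. We write $a\ls b$ if $a\le Cb$ for a constant $C$. If $a\ls b\ls a$, we write $a\asymp b$ and say that $a,b$ have {\em the same size}.
\item Most estimates are proved by contradiction, along a sequence $p_\nu=(x_\nu,t_\nu)$ where $x_\nu\to o$ and $t_\nu$ converges to a point near $o$. We omit the index $\nu$ and pass to subsequences freely, countably many times if needed. Then $\ls$, $O(\cdot)$, $o(\cdot)$ refer to $\nu\to\infty$.
\item ``Subanalytic" means globally subanalytic. The following hold uniformly for the members of a fixed subanalytic family. They rest on the uniform finiteness properties of such families \cite{DM}.
\begin{enumerate}
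\item[(H)] A nowhere vanishing holomorphic function on a ball has bounded logarithmic derivative on each smaller ball. Indeed, its argument has uniformly bounded variation on segments, so its logarithm has bounded imaginary part.
\item[(C)] The suprema of a holomorphic function over two concentric balls, both smaller than its ball of definition, have the same size. Indeed, on each line the function is constant or of bounded valence, and Cartwright's theorem applies \cite[Theorem 2.3]{Ha}.
\item[(N)] A Hausdorff limit of uniformly bounded sets with empty interior has measure zero, because their $\epsilon$-neighborhoods have volume $O(\epsilon)$, \cite{YC}.
\end{enumerate}
\end{enumerate}

\section{The derived map}\label{Sec.Derived}

\subsection{Radii and patterns} Let $\mu=ord(f_o)$ and $A=(\mu+1)!$. Put
\[
\|f\|_{p,r}:=\max_{|\al|\le\mu}|\di^\al f(p)|\,r^{|\al|},\qquad w_i(p):=\inf_{r>0}r^{-i}\|f\|_{p,r}\quad(0\le i\le\mu).
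\]
Note that $w_\mu\asymp1$. As a function of $\log r$, the logarithm of $\|f\|_{p,r}$ is convex and piecewise linear with integer slopes. So there are unique numbers $0\le\rho_1(p)\le\dots\le\rho_\mu(p)$, the {\em radii} of $p$, with
\[
\|f\|_{p,r}=w_\mu\prod_j\max(\rho_j,r),\qquad w_i=w_\mu\prod_{j>i}\rho_j .
\]
We also need a smooth version $\de\asymp\rho_1$ of the first radius. Put $\de=0$ on $V(f)$, and elsewhere
\begin{equation}\label{Eq.delta}
\de(p)^{-2A}:=\sum_{1\le|\al|\le\mu}\Big(\frac{|\di^\al f(p)|^2}{|f(p)|^2}\Big)^{A/|\al|}.
\end{equation}
Let $\mathcal W_i$ be the finite set of all products of $A$ derivatives of components of $f$, each of order $\le\mu$, whose orders add up to $Ai$.

\begin{Lemma}\label{Lem.Radii}
\begin{enumerate}[\bf 1.]
\item For fixed $C$ and small $r$ one has $\|f\|_{p,r}\asymp\sup_{|x'-x|\le Cr}|f(x',t)|$. Hence \eqref{Eq.Triv} implies $\rho_j(\phi_t(x),t)\asymp\rho_j(x,o)$.
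\item If $\ga$ is a small constant and $|x'-x|\le\ga\de(p)$, then $|f(x',t)|\asymp|f(p)|$ and $\de(x',t)\asymp\de(p)$. In particular, $\de(p)\ls|x|$.
\item Along a sequence with $r\to0$, the maps $f(x+r\zeta,t)/\|f\|_{p,r}$ subconverge to a non-zero polynomial map $\hf(\zeta)$. Its degree is the number of radii that are $O(r)$. Its order at $\zeta=0$ is the number of radii that are $o(r)$.
\item $w_i^A\asymp\max_{W\in\mathcal W_i}|W|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $r^\mu\ls\|f\|_{p,r}$, the Taylor remainder $O(r^{\mu+1})$ is negligible. With Cauchy's inequalities this gives 1 and 3. (For $r$ bounded below, $\|f\|_{p,r}\asymp r^\mu$.) In part 2 the quantities $\de(p)^{|\al|}\di^\al f/|f(p)|$ change only by $O(\ga)$, by part 1. Finally, each $W\in\mathcal W_i$ satisfies $|W|\le w_i^A$. Conversely, put $a_j=\max_{|\al|=j}|\di^\al f|$. By convexity, either $w_i=a_i$, or $w_i^{l-j}=a_j^{l-i}a_l^{i-j}$ for some $j<i<l$. As $l-j$ divides $A$, we get 4.
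\end{proof}
We call $\hf$ the {\em pattern} at $(p,r)$. It is homogeneous about the origin exactly when no radius of $p$ has size $r$. Moving $x$ by $O(r)$ only translates and rescales the pattern.

\subsection{The level} Let $b$ be a parameter, varying near a point $b_o$, that includes a matrix $\be\in GL(n,\C)$. Its rows $\be_i$ are linear forms. We say that $f$ has {\em level $k$} if there is a holomorphic function $F(x,t;b)$ such that:
\begin{itemize}
\item $F$ depends on $x$ only through $\be_1x,\dots,\be_{k+1}x$;
\item the components $f^i$ are among the Taylor coefficients of $F$ in $b$, and generate the ideal of all these coefficients.
\end{itemize}
By Krull's intersection theorem we then have, on a fixed neighborhood,
\begin{equation}\label{Eq.Noether}
F(p;b)=\sum g_i(p;b)f^i(p),\qquad g_i\text{ holomorphic}.
\end{equation}
Every map has level $n-1$: take $F=\sum b_if^i$.

\begin{Lemma}\label{Lem.Level}
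Let $f$ have level $k$. Then $\dim V(f_o)\le k$, and every non-constant pattern $\hf$ satisfies:
\begin{enumerate}[\bf 1.]
\item The space of vectors $e$ with $e\cdot\nabla\hf\equiv0$ has dimension $\le k$.
\item $\dim V(\hf)\le k$. For a generic matrix $c\in Mat_{(n-k)\times\ell}$ and a generic subspace $L\subset\C^n$ of dimension $n-k$, the map $c\cdot\hf|_L$ has an isolated zero.
\end{enumerate}
\end{Lemma}
\begin{proof}
A germ of dimension $>k$ projects generically onto $(\C^{k+1},o)$. If it lies in $V(f_o)$, then $F|_{t=o}\equiv0$, which is excluded.

By \eqref{Eq.Noether}, the functions $F(x+r\zeta,t;b)/\|f\|_{p,r}$ converge to $\hat F(\zeta;b)=\sum\hat g_i(b)\hf^i(\zeta)$. The $\hf^i$ are Taylor coefficients of $\hat F$ in $b$. So for generic $b$ the function $\hat F(\cdot;b)$ is a non-constant polynomial in $\be_1\zeta,\dots,\be_{k+1}\zeta$. A subspace of dimension $k+1$ projects onto $\C^{k+1}$ for generic $\be$, and this proves 1.

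An irreducible variety of dimension $>k$ also projects onto $\C^{k+1}$. So, for generic $b$, the function $\hat F(\cdot;b)$ has a zero on it without vanishing identically. Thus some $n-k$ linear combinations of the $\hf^i$ define a non-empty variety of dimension $k$. It contains $V(\hf)$, and meets a generic $L$ in a non-empty finite set. Having an isolated zero is a constructible condition on $(c,L)$, stable under perturbation. Hence it holds generically.
\end{proof}

\subsection{Slices and the derived map}\label{Sec.Def.Derived} Let $f$ have level $k\ge1$. Put $\pi=(\be_1,\dots,\be_k)$ and $L=\ker\pi$. The {\em slice through $p=(x,t)$} is the set of solutions $s$, near $o$, of
\[
c\cdot f(s,t)=0,\qquad \pi(s-x)=0,\qquad\text{where }c\in Mat_{(n-k)\times\ell}.
\]
Since $\dim V(f_o)\le k$, for a generic $(c_o,\be_o)$ the slice through $o$ is $\{o\}$, and it stays so for all nearby $(c,\be)$. The slices are then the fibres of a finite branched covering, which we take reduced, over the space of $(\pi x,t,c,\pi)$. We write $\rho_j(s)$ for $\rho_j(s,t)$, and similarly for other functions. By Lemma \ref{Lem.Level} and the persistence of isolated zeros, along any sequence:
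\begin{equation}\label{Eq.Near}
\text{for generic $(c,\be)$ the slice through $p$ has a point within $O(\de(p))$ of $x$.}
\end{equation}
(If $f(p)=0$, this point is $x$ itself.)

Take linear combinations $h_i=\sum_{W\in\mathcal W_i}\epsilon_{i,W}W$ with variable coefficients. For $b=(c,\be,\epsilon)$ define
\begin{equation}\label{Eq.Delta}
\De(p;b):=\be_1x\cdot\prod_{s\ne s'}\be_{k+1}(s-s')\cdot\prod_{i=0}^{\mu}\ {\prod_s}'\,h_i(s).
\end{equation}
Here $s,s'$ run over the sheets of the covering, and $\prod'$ omits the sheets on which $h_i$ vanishes identically. Thus $\prod'$ is the last non-zero elementary symmetric function of the values $h_i(s)$. So $\De$ is holomorphic and non-zero, and it depends on $x$ only through $\pi x$.

The {\em derived map} $f'$ is a finite list of Taylor coefficients of $\De$ in $b$ that generates the ideal of all of them. It has level $k-1$, and $f'(o,t)=0$. It may happen that $f'_o\equiv0$. Otherwise the preceding applies to $f'$, and we denote its function \eqref{Eq.delta} by $\de'$. If $f$ is Nash, so is $f'$. If $f$ has real coefficients, we take $b_o$ real, and then $f'$ has real coefficients.

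\begin{Lemma}\label{Lem.Sheets}
Let $p(\omega)$ be a sequence of holomorphic maps from a fixed subanalytic family. Suppose $\De(p(\omega);b)$ has no zeros on a fixed ball in the $(\omega,b)$-space. Then the slice points are holomorphic on this ball. On a smaller ball each of the functions $|s-s'|$, $\rho_j(s)$ has the same size as its value at the centre, and
\[
|\be_1x|\asymp|x|,\qquad|\be_{k+1}(s-s')|\asymp|s-s'|,\qquad|h_i(s)|\asymp w_i(s)^A .
\]
\end{Lemma}
\begin{proof}
The covering is unramified over the ball. Apply (H) to each factor of \eqref{Eq.Delta}. The factors are linear in $\be_1$, $\be_{k+1}$ and $\epsilon$ respectively, and differentiating in these variables gives the displayed relations. The $w_i$ determine the $\rho_j$.
\end{proof}

\subsection{General slices}\label{Sec.General} Take a sequence with $f'(p)\ne0$. Exclude the parameters $b$ with $\De(p;b)=0$. Exclude also those at which a coordinate of $c\cdot f(p)$, of $s-x$, or of some $\di^\al f(s)$ with $|\al|\le\mu$, vanishes without vanishing identically near $b$. By (N), the excluded sets subconverge to a closed null set. We call $b$ {\em general} if it lies outside this limit.

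On a fixed ball around a general $b$ we can apply Lemma \ref{Lem.Sheets} and (H). This gives $|c\cdot f(p)|\asymp|f(p)|$ and
\begin{equation}\label{Eq.General}
|\di_bs|\ls|s-x|,\qquad|\di_b(s-s')|\ls|s-s'|,\qquad|\di_b[\di^\al f(s)]|\ls|\di^\al f(s)| .
\end{equation}
By \eqref{Eq.Noether}, the functions $\De(p;\cdot)/|f'(p)|$ subconverge to a non-zero function. By Hurwitz's theorem it has no zeros on this ball. Therefore
\begin{equation}\label{Eq.Size}
|f'(p)|\asymp|\De(p;b)|\asymp|x|\cdot\prod_{s\ne s'}|s-s'|\cdot\prod_i{\prod_s}'\,w_i(s)^A .
\end{equation}
Let $\La_s$ be the inverse of $\pi$ on the tangent space of $V(c\cdot f_t)$ at $s$. A variation $v$ of $x$, or $\dot\pi$ of $\pi$, moves $s$ with the velocity
\begin{equation}\label{Eq.Velocity}
\di_vs=\La_s\pi v,\qquad\qquad\di_{\dot\pi}s=-\La_s\dot\pi(s-x).
\end{equation}
If $f(p)\ne0$, then $s\ne x$ and \eqref{Eq.General} gives $\|\La_s\|\ls1$.

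\begin{Lemma}\label{Lem.Slices}
Let $p\to o$, with $f(p)\ne0$ and $f'(p)\ne0$. Let $b$ be general, $s$ a slice point, and $R=|s-x|$.
\begin{enumerate}[\bf 1.]
\item If $f(s)\ne0$ and $\hf$ is the pattern at $(s,\de(s))$, then $c\cdot\hf|_L$ has invertible derivative at $0$. In particular, $|s-s'|\gs\de(s)$ for the other slice points.
\item Some radius of $p$ has size $R$. In particular, $R\gs\de(p)$.
\item Let $r>0$ be one of the numbers $\rho_j(s)$, $|s-s'|$, and suppose $r=o(R)$. Then every point within $O(r)$ of $s$ has a radius of size $r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $e$ be a derivative of $s$ in a unit direction of the $b$-space. By the last inequality of \eqref{Eq.General}, if $r=o(|e|)$, then the pattern at $(s,r)$ is invariant in the direction $\lim e/|e|$. Put $T=\lim Im(\La_s)$. This is a complement to $L$. By \eqref{Eq.Velocity} we obtain:
\begin{equation}\label{Eq.T}
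\text{if $r=o(R)$, then the pattern at $(s,r)$ is $T$-invariant.}
\end{equation}

{\bf 1.} Let $e=\di_{\dot c}s\in L$, with $|\dot c|=1$. We claim that $|e|\ls\de(s)$. Otherwise $\de(s)=o(|e|)$, while $|e|\ls R$. Then $\hf$ is invariant under $T$ and under a line in $L$, contradicting Lemma \ref{Lem.Level}. Now $c\cdot\nabla f(s)\,e=-\dot c\cdot f(s)$, and $\dot c$ is arbitrary. So $c\cdot\nabla f(s)|_L$ has an inverse of norm $\ls\de(s)/|f(s)|$.

{\bf 2.} As $|c\cdot f(p)|\asymp|f(p)|$ and $c\cdot f(s)=0$, the pattern $\hf$ at $(p,R)$ is non-constant. Suppose it is homogeneous. Put $\hat s(b')=\lim(s(b')-x)/R$, a non-vanishing holomorphic function of $b'$ near $b$. The zero $\hat s$ of the homogeneous map $c\cdot\hf|_L$ is not isolated. If $\hf(\hat s)\ne0$, then $\de(s)\asymp R$, and this contradicts part 1. Thus $\hat s(b')$ lies in the cone $V(\hf)$ for all $b'$. The derivatives of $\hat s$ in $\pi$ span $T$, while $\hat s(b)\in L$. Hence $\dim V(\hf)>k$, contradicting Lemma \ref{Lem.Level}.

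{\bf 3.} By part 1 we have $r\gs\de(s)$, so the pattern $\hf$ at $(s,r)$ is non-constant. If the claim fails, $\hf$ is homogeneous about some point $u$. By \eqref{Eq.T} we can take $u\in L$. The set $V(\hf)$ is a $T$-invariant cone with vertex $u$, of dimension $\le k$. So it equals $u+T$.

Take a slice point within $O(r)$ of $s$. If its limit is not $u$, then $\hf\ne0$ there. By part 1 this limit is then an isolated zero of $c\cdot\hf|_L$, which contradicts the homogeneity. So all such points, including $s$, converge to $u$. But then neither a radius of $s$ nor a distance $|s-s'|$ has size $r$, a contradiction.
\end{proof}

\begin{Lemma}\label{Lem.Attached}
Off $V(f)$ one has $|\nabla f'|\ls|f'|/\de$. Consequently, if $f'_t\not\equiv0$ then $V(f'_t)\subseteq V(f_t)$, and if $f'_o\not\equiv0$ then $\de\ls\de'$.
\end{Lemma}
\begin{proof}
By continuity it suffices to consider a sequence as in Lemma \ref{Lem.Slices}. Let $|v|=\de(p)$ and let $b$ be general. For a slice point $s$ we have $|v|\ls|s-x|$. So there is a bounded $\dot\pi$ with $\dot\pi(s-x)=-\pi v$. By \eqref{Eq.Velocity},
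\[
\di_vs=\di_{\dot\pi}s,\qquad\di_vs'=\di_{\dot\pi}s'+O(|s-s'|).
\]
Also $|v|\ls|x|$. Hence each factor of \eqref{Eq.Delta} has bounded logarithmic derivative along $v$, and $|\di_v\De(p;b)|\ls|f'(p)|$.

Suppose $|f'(p)|=o(|\di_vf'(p)|)$. By \eqref{Eq.Noether}, the functions $\di_v\De(p;\cdot)/|\di_vf'(p)|$ subconverge to a holomorphic function with a non-zero Taylor coefficient. It vanishes at all general $b$, which is absurd. This proves the inequality.

It follows that on the connected set $\{f_t\neq0\}$ the map $f'_t$ vanishes everywhere or nowhere. Moreover, $|f'|\ls|f'(p)|$ on the ball of radius $\ga\de(p)$, which gives $\de\ls\de'$.
\end{proof}

\section{Lipschitz invariance of the derived map}\label{Sec.Invariance}

\begin{Proposition}\label{Prop.Invariance}
Let $f$ have level $k\ge1$ and be Lipschitz trivial, by $\phi_t$. Then $f'_o\not\equiv0$, and $|f'_t\circ\phi_t|\asymp|f'_o|$.
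\end{Proposition}
\begin{proof}
Let $B^*$ be the set of $t$ with $f'_t\not\equiv0$. It is the complement of a proper analytic subset, so it meets each small ball in a dense connected set. For $x\notin V(f_o)$ the function $N_x(t)=|f'(\phi_t(x),t)|$ is continuous, and it is positive on $B^*$ by Lemma \ref{Lem.Attached}. It suffices to bound the oscillation of $\log N_x$ on $B^*$, uniformly near the origin. Both claims then follow by continuity.

Suppose there is no such bound. By the intermediate value theorem we get one sequence $x\to o$, and sequences $t^1,t^2,\ldots\to o$ in $B^*$, such that
\begin{equation}\label{Eq.Many}
N_x(t^1),\ N_x(t^2),\ \dots\quad\text{have pairwise different sizes.}
\end{equation}
For each $t=t^l$ take a general slice through $p=(\phi_t(x),t)$. By \eqref{Eq.Size}, $N_x(t)$ has the size of a product of a bounded number of factors. These factors are $|x|$, the distances $|s-s'|$, and non-zero radii $\rho_j(s)$. We show that, for all $l$ together, the factors have only finitely many sizes. This contradicts \eqref{Eq.Many}.

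{\bf Step 1} (the large factors). Let $r$ be a factor $\rho_j(s)$ or $|s-s'|$, and put $R=|s-\phi_t(x)|$. By Lemma \ref{Lem.Slices}, $R$ has the size of a radius of $p$. Suppose $r\gs R$. If $r=|s-s'|$, then $r\asymp\max(R,|s'-\phi_t(x)|)$. If $r=\rho_j(s)$, then $r\asymp\max(R,\rho_j(p))$, because $\|f\|_{s,r'}\asymp\|f\|_{p,r'}$ for $r'\ge R$. In both cases $r$ has the size of a radius of $p$. By Lemma \ref{Lem.Radii} this is the size of a radius of $(x,o)$, so there are at most $\mu$ possibilities.

{\bf Step 2} (moving a small factor to the fibre $t=o$). Now let $r=o(R)$. We may replace $R$ by a radius $\rho_j(x,o)$ of the same size. Apply \S\ref{Sec.Def.Derived} to the constant family $f_o$, and call the results $\De^\circ$ and $f^\circ$. Let $\hf^\circ$ be the pattern of $f^\circ$ at $(x,R)$. By Lemma \ref{Lem.Level}, $\dim V(\hf^\circ)\le k-1$.

The map $b'\mapsto\lim(s(b')-\phi_t(x))/R$ has rank $\ge k$ at $b$, by \eqref{Eq.Velocity}. So the image of a small ball around $b$ has Hausdorff dimension $\ge2k$. The maps $\zeta\mapsto(\phi_t^{-1}(\phi_t(x)+R\zeta)-x)/R$ subconverge to a bi-Lipschitz map, which cannot send this image into $V(\hf^\circ)$. A small change of $b$ keeps it general and keeps the sizes of $r$ and $R$. Thus we may assume that $z:=\phi_t^{-1}(s)$ satisfies
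\[
\hf^\circ(\hat z)\ne0,\qquad\text{where }\hat z=\lim(z-x)/R .
\]
By Lemma \ref{Lem.Slices}.3 and Lemma \ref{Lem.Radii}.1,
\begin{equation}\label{Eq.z}
\text{in the fibre $t=o$, every point within $O(r)$ of $z$ has a radius of size $r$.}
\end{equation}
In particular, $\de(z,o)\ls r$.

{\bf Step 3} (counting the small factors). Fix $R=\rho_j(x,o)$ and consider the countably many pairs $(z,r)$ that Step 2 attaches to it. Let
\[
\hat\De^\circ(\zeta;b)=\lim\De^\circ(x+R\zeta;b)/\|f^\circ\|_{x,R}.
\]
Choose one parameter $b$ such that $\hat\De^\circ(\hat z;b)\ne0$ and \eqref{Eq.Near} holds at $(z,o)$, for all these $z$. By \eqref{Eq.Near} and \eqref{Eq.z}, each $r$ has the size of a radius of some point of the slice through $z$.

The set $\{\zeta:\hat\De^\circ(\zeta;b)\ne0\}$ is connected. Join any two of the points $\hat z$ by a finite chain of balls inside it, and apply Lemma \ref{Lem.Sheets} on each ball. We find that the slices through all the points $z$ have the same finite list of sizes of radii. So the numbers $r$ have finitely many sizes.
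\end{proof}

\section{The trivialization}\label{Sec.Trivialization}

Give $f$ the level $n-1$ and form the tower
\[
f^{[n-1]}:=f,\qquad f^{[k-1]}:=(f^{[k]})'.
\]
It continues as long as $k\ge1$ and $f^{[k]}_o\not\equiv0$. The theorem holds for any of the choices made in \S\ref{Sec.Def.Derived}.

\begin{Theorem}\label{Thm.Main}
The following conditions are equivalent.
\begin{enumerate}[\bf A.]
\item The family $f_t$ is Lipschitz trivial.
\item None of the germs $f^{[k]}_o$ is zero, and the order of $f^{[0]}_t$ at $o$ is independent of $t$.
\item $f_t\circ\phi_t=U_t\cdot f_o$, where the maps $\phi_t$ and the matrices $U_t$ (defined off $V(f_o)$) are holomorphic in $t$ and satisfy:
\begin{enumerate}[\bf 1.]
\item $\phi_o=Id$ and $\phi_t(o)=o$. The Lipschitz constant of $\phi_t-Id$, and the norm $\|U_t-\one\|$, are $O(|t|)$.
\item $\phi$ and $U$ are subanalytic, and they are real-analytic for $x\notin V(f_o)$.
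\item There is a finite composition of real blowups with smooth centres, $\si:M\to(\C^n,o)$, such that $\phi_t(\si(\cdot))$ and $U_t(\si(\cdot))$ are real-analytic on $M\times(\C^m,o)$.
\end{enumerate}
\end{enumerate}
Suppose these conditions hold. If $f$ is Nash, one can choose $\phi,U$ semialgebraic, and Nash on $M\times(\C^m,o)$. If $f$ has real coefficients, one can choose $\phi,U$ that restrict to a trivialization on $\R^n\times\R^m$ with the properties 1--3.
\end{Theorem}

The trivialization is built by induction on the level. Call a map $y(x,t)$ {\em adapted} to a family $g$ if it is holomorphic in $t$, has the properties required of $\phi$ in C.1 and C.2 (with $g$ in place of $f$), and satisfies $|g(y(x,t),t)|\asymp|g(x,o)|$. The next lemma says that along a map adapted to $f'$, the family $f$ is locally close to a product.

\begin{Lemma}\label{Lem.Product}
Let $f$ have level $k\ge1$, let $f'_o\not\equiv0$, and let $y$ be adapted to $f'$. Fix a small $\ga>0$. For small $(x,t)$ with $d:=\de'(x,o)>0$, take a point $q=(z,t)\notin V(f)$ with $|z-y(x,t)|\le\ga d$. Then there are a $k$-dimensional subspace $T_q\subset\C^n$ and a linear map $\C^m\ni\tau\mapsto v_\tau\in\C^n$ such that $|v_\tau-\di_ty(x,t)\tau|\ls d|\tau|$, and
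\[
\de(q)^{|\al|}\cdot\big|D\di^\al f(q)\,(v_\tau+d\cdot e,\ \tau)\big|\ls(|e|+|\tau|)\cdot|f(q)|\qquad\text{for }e\in T_q,\ |\al|\le\mu .
\]
\end{Lemma}
\begin{proof}
We argue along a sequence. For $\omega=(\zeta,\tau)$ in a small fixed ball put
\[
X(\omega)=z+y(x,t+\tau)-y(x,t)+d\cdot\zeta,\qquad p(\omega)=(X(\omega),t+\tau).
\]
By Lemmas \ref{Lem.Radii} and \ref{Lem.Attached}, $|f'(p(\omega))|\asymp|f'(q)|$ and $\de(p(\omega))\ls\de'(p(\omega))\asymp d$. Choose $b$ general for $q$, and such that \eqref{Eq.Near} holds at $p(\omega)$ for $\omega=0$ and for a countable dense set of $\omega$. The function $\De(p(\omega);b')/|f'(q)|$ is bounded, and has size $1$ at $(0,b)$. So Lemma \ref{Lem.Sheets} applies on a smaller fixed ball.

There are finitely many sheets. Hence one of them, $s^*$, satisfies $|s^*-X|=O(d)$ at each point of a somewhere dense set. Divide $s^*-X$ by its supremum on the ball. By (C), the quotient subconverges to a non-zero holomorphic map, which cannot vanish on this set. Thus $|s^*-X|\ls d$ on the whole ball.

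By \eqref{Eq.Near} there is a sheet $s$ with $|s(0)-z|\ls\de(q)\ls d$. The distance $|s-s^*|$ has constant size, so $|s-X|\ls d$ on the ball. Put $v_\tau=\di_\tau s(0)\tau$. Cauchy's inequality gives the first estimate. Put $T_q=Im(\La_{s(0)})$. By \eqref{Eq.Velocity}, $\di_\zeta s(0)e=d\cdot e$ for $e\in T_q$.

The radii of $s(\omega)$ have constant size. Therefore, by Lemma \ref{Lem.Radii},
\[
\de(q)^{|\al|}\cdot\big|\di^\al f\big(s(\omega)-s(0)+z,\ t+\tau\big)\big|\ls\|f\|_{s(\omega),\de(q)}\asymp\|f\|_{s(0),\de(q)}\asymp|f(q)| .
\]
Cauchy's inequality at $\omega=0$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
The implication C$\Rightarrow$A is clear. For A$\Rightarrow$B apply Proposition \ref{Prop.Invariance} repeatedly. We get $|f^{[0]}_t\circ\phi_t|\asymp|f^{[0]}_o|$, so the order is constant.

Assume B, and let $\mu_0$ be the order of $f^{[0]}_t$. The function $F$ that defines $f^{[0]}$ depends on $x$ only through $\be_1x$. So $F=(\be_1x)^{\mu_0}\tilde F$, with $\tilde F(o;\cdot)\not\equiv0$. Taking $n$ generic values of $b$ in \eqref{Eq.Noether}, we get $|f^{[0]}(x,t)|\asymp|x|^{\mu_0}$. Thus $y(x,t)=x$ is adapted to $f^{[0]}$.

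In Steps 1--4 we write $f$ for $f^{[k]}$. Given $y$ adapted to $f'$, we construct $z$ adapted to $f$. Step 5 treats the blowups and concludes the proof.

{\bf Step 1} (the equation). Fix $x\notin V(f_o)$, and put $p=(x,o)$, $\de=\de(p)$, $d=\de'(p)$, $\ka=\de/d$. By Lemma \ref{Lem.Attached}, $\ka\ls1$. Let $(u_a)$ be the list of the functions $\di^\al f^i$ with $|\al|\le\mu$, and write $|a|=|\al|$. Normalize them:
\[
H_a:=\frac{\de^{|a|+1}}{|f(p)|}\cdot u_a,\qquad\te:=\nabla H(p).
\]
The matrix $\te$ is bounded. Let $J$ run over the sets of $n-k$ indices with $|a|<\mu$. Let $\te_J$ be the corresponding block of rows, and $D_J=\det(\te_J\te_J^*)^{1/2}$. Then $\sum D_J^2\asymp1$. Otherwise, by the Cauchy--Binet formula, a pattern at $(p,\de)$ would be invariant in $k+1$ directions, contradicting Lemma \ref{Lem.Level}.

For $D_J\ne0$ take the right inverse $\te_J^+=\te_J^*(\te_J\te_J^*)^{-1}$ and the orthogonal projection $P_J=\te_J^+\te_J$. Average them:
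\[
\la_J:=\frac{D_J^{2A}}{\sum_{J'}D_{J'}^{2A}},\qquad Kg:=\sum\la_J\te_J^+g_J,\qquad P:=K\te=\sum\la_JP_J .
\]
The point $z=z(x,t)$ will solve the equation
\begin{equation}\label{Eq.Main}
G:=(\one-P)\big(z-y(x,t)\big)+K\big(H(z,t)-H(p)\big)=0 .
\end{equation}
At $t=o$, $z=x$ we have $G=0$ and $\di G/\di z=\one$.

Note that $\te_J^+H_J=(\nabla u_J(p))^+u_J$. Hence $\de$ and $|f(p)|$ enter $G$ only through their $2A$-th powers. Moreover, the factor $D_J^{2A}$ clears the denominator of $\te_J^+$. By \eqref{Eq.delta}, there is a real-analytic function $Q_k(x)$, positive off $V(f_o)$, such that $Q_k\cdot G$ is real-analytic in $x$ and holomorphic in $(y,z,t)$, near the origin.

{\bf Step 2} (bounds on the coefficients). Let $\Pi$ be the orthogonal projection with kernel $T_p$, from Lemma \ref{Lem.Product}. Let $\di$ be any real unit derivative in $x$. We claim:
\begin{equation}\label{Eq.Bounds}
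\|K\|\ls1,\qquad\|P-\Pi\|\ls\ka,\qquad\|\di K\|\ls1/\de,\qquad\|\di P\|\ls1/d .
\end{equation}
Lemma \ref{Lem.Product} gives $\|\te(\one-\Pi)\|\ls\ka$, and $\|\te_J^+\|\ls1/D_J$. The orthogonal projections $P_J$ and $\Pi$ have equal rank, so
\[
\|P_J-\Pi\|=\|P_J(\one-\Pi)\|\ls\ka/D_J .
\]
As $\la_J\ls D_J^{2A}$, the first two bounds follow.

The logarithmic derivatives of $|f(p)|$ and $\de$ are $O(1/\de)$. So each row of $\di\te_J$ is a combination of rows of $\te$ with coefficients $O(1/\de)$. Consequently
\[
\|\di\te_J\|\ls\frac1\de,\quad\|\di\te_J\cdot(\one-\Pi)\|\ls\frac1d,\quad|\di\la_J|\ls\frac{D_J^{2A-1}}{\de},\quad\|\di\te_J^+\|\ls\frac1{\de D_J^2}.
\]
This gives the third bound. Next, $\di P_J$ is the sum of $\te_J^+\cdot\di\te_J\cdot(\one-P_J)$ and its adjoint, so $\|\di P_J\|\ls1/(dD_J^2)$. Since $\sum\di\la_J=0$, we have
\[
\di P=\sum\di\la_J\cdot(P_J-\Pi)+\sum\la_J\di P_J=O(1/d).
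\]

{\bf Step 3} (solving on a ball independent of $x$). For a small constant $\ga$ consider the region of points $q=(z,t)$ with
\begin{equation}\label{Eq.Region}
|z-y(x,t)|<\ga d,\qquad|H(q)-H(p)|<\ga\de .
\end{equation}
In this region $|f(q)|\asymp|f(p)|$ and $\de(q)\asymp\de$. The matrix $\te_q:=\nabla H(q)$ is bounded, and its rows with $|a|<\mu$ differ from those of $\te$ by $O(\ga)$. Hence $K\te_q=P+O(\ga)$, and $\di G/\di z=\one+O(\ga)$ is invertible. We claim that for all $e\in\C^n$
\begin{equation}\label{Eq.Control}
|\te_qe|\ls|\Pi K\te_qe|+\ka|e| .
\end{equation}
This is trivial unless $\ka$ is small. Let $\Pi_q$ be the orthogonal projection with kernel $T_q$. By Lemma \ref{Lem.Product}, $\te_q=\te_q\Pi_q+O(\ka)$. So $\Pi K\te_q\Pi_q=\Pi+O(\ga+\ka)$. This operator has $n-k$ singular values $\ge\frac12$ and vanishes on $T_q$. Therefore $|\Pi_qe|\le2|\Pi K\te_q\Pi_qe|$, and \eqref{Eq.Control} follows.

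Continue the solution of \eqref{Eq.Main} from $t=o$ along a ray with unit direction $\tau$, as long as \eqref{Eq.Region} holds. Write $\dot z=v_\tau+e$. By Lemma \ref{Lem.Product}, $v_\tau=\dot y+O(d)$ and $\dot H=\te_qe+O(\de)$. Differentiating \eqref{Eq.Main} gives
\[
(\one-P)\big(e+O(d)\big)+K\te_qe=O(\de).
\]
Since $\di G/\di z$ has bounded inverse, $|e|\ls d$. Now apply $\Pi$ to this equality. As $\Pi(\one-P)=O(\ka)$, we get $|\Pi K\te_qe|\ls\de$. By \eqref{Eq.Control}, $|\te_qe|\ls\de$. Integrating,
\begin{equation}\label{Eq.Solution}
|z-y(x,t)|\ls|t|\cdot d,\qquad|H(z,t)-H(p)|\ls|t|\cdot\de .
\end{equation}
So the solution stays inside \eqref{Eq.Region} for $t$ in a ball independent of $x$. It solves a differential equation along each ray, so it is continuous in $(x,t)$. By the implicit function theorem it is holomorphic in $t$ and real-analytic in $x\notin V(f_o)$. (Here we use $V(f'_o)\subseteq V(f_o)$.)

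{\bf Step 4} (the map $z$ is adapted). Differentiate $G$ in $x$, with $z,t$ fixed. The term $\di P\cdot(z-y)$ is bounded, by \eqref{Eq.Bounds} and \eqref{Eq.Solution}. The terms coming from $\di K$ and from the normalizing factors of $H$ are $O(1/\de)\cdot|H(q)-H(p)|$, so they are bounded too. The remaining terms are $(\one-P)\di y$ and $K\te\,\di x$, up to sign. Hence $\di z$ is bounded.

The set $V(f_o)$ has real codimension $\ge2$. So $z$ is Lipschitz in $x$, uniformly in $t$, and it extends by continuity to all small $x$. The extension is holomorphic in $t$. The Schwarz lemma, applied to $z(x,t)-z(x',t)-(x-x')$, gives the Lipschitz constant $O(|t|)$. From \eqref{Eq.Solution} and $d\ls|x|$ we get $z(o,t)=o$ and $|f(z,t)|\asymp|f(x,o)|$.

Off $V(f_o)$, the graph of $z$ is a connected component of the subanalytic set $\{G=0,\ \det\di G/\di z\ne0\}$. So $z$ is subanalytic. In the Nash case it is semialgebraic, by the same argument.

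{\bf Step 5} (blowups). Let $\phi$ be the map obtained at the level $n-1$, and let $f$ be the original family again. Off $V(f_o)$ put
\[
U_t:=\one+\frac{(f_t\circ\phi_t-f_o)\cdot f_o^*}{|f_o|^2}.
\]
Then $f_t\circ\phi_t=U_tf_o$, and $\|U_t-\one\|\ls|t|$ by the Schwarz lemma. This proves C.1 and C.2.

Put $Q=|f_o|^2\prod Q_k$. In the Nash case replace $Q$ by a non-zero polynomial multiple. By \cite{Hi} we choose $\si$ so that $Q\circ\si$ has normal crossings. Then a bounded quotient of an analytic function on $M$ by a power of $Q\circ\si$ is analytic.

Suppose, by induction, that $y(\si(\cdot),t)$ is analytic. Expand $z=\sum z_\iota(x)t^\iota$. The coefficients are bounded. They are computed recursively from \eqref{Eq.Main}, where $\di G/\di z=\one$ at $t=o$. So each $z_\iota\circ\si$ is a quotient as above, and hence is analytic on $M$.

At a point of $\si^{-1}(o)$ we thus get a formal solution of the convergent system $Q_kG=0$, at which the Jacobian determinant is a non-zero series. Such a solution converges. Indeed, by Artin's theorem \cite{Ar} there is a convergent solution that agrees with it to any prescribed order. For a high order their difference is annihilated by a matrix with non-zero determinant, so it vanishes. As $\si^{-1}(o)$ is compact, $z(\si(\cdot),t)$ is analytic after shrinking the representatives.

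This proves C.3 for $\phi$, and then for the bounded quotient $U$. In the Nash case these analytic maps are semialgebraic, hence Nash. If $f$ has real coefficients, equation \eqref{Eq.Main} is equivariant under conjugation, and so is its solution. Then we repeat this step on $\R^n$.
\end{proof}

\begin{Corollary}\label{Cor.Arcs}
Let $f_t$ be Lipschitz trivial, and take $\phi$ as in Theorem \ref{Thm.Main}.C.
\begin{enumerate}[\bf 1.]
\item The family is strongly trivial: there are subanalytic Lipschitz vector fields $\eta_i=\di_{t_i}+\xi_i$, with $\xi_i(o,t)=0$, such that $|Df\cdot\eta_i|\ls|f|$.
\item For each real-analytic arc $\ga(\varsigma)$ in $(\C^n,o)$, the map $\phi_t(\ga(\varsigma))$ is analytic in $(\varsigma,t)$. Each $\phi_t$ is a bijection on the set of such arcs. It preserves $ord_\varsigma|\ga_1-\ga_2|$, and $ord_\varsigma|f_t(\phi_t(\ga))|=ord_\varsigma|f_o(\ga)|$.
\end{enumerate}
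\end{Corollary}
\begin{proof}
Put $\xi_i=(\di_{t_i}\phi_t)\circ\phi_t^{-1}$ and use Cauchy's inequalities in $t$. For part 2, analytic arcs lift through $\si$. A subanalytic, arc-analytic, bi-Lipschitz homeomorphism has an arc-analytic inverse, by \cite{FKP}. The orders are preserved by C.1.
\end{proof}

\begin{Corollary}\label{Cor.Sets}
Let $X\subsetneq(\C^n\times\C^m,o)$ be an analytic germ containing $\{o\}\times\C^m$. Let $\eta_i=\di_{t_i}+\xi_i$ be Lipschitz vector fields, with $\xi_i$ vertical and $\xi_i(o,t)=0$. Suppose the flows of their complex linear combinations preserve $X$. Then $X_t=\phi_t(X_o)$, for a map $\phi$ that is holomorphic in $t$ and has the properties C.1--C.3. If $X$ is Nash, $\phi$ is semialgebraic.
\end{Corollary}
\begin{proof}
An isotopy preserves irreducible components. So a component $Y\subseteq X$ of dimension $j+m$ has fibres of dimension $j$, and the $\eta_i$ are tangent to its smooth part. Slice $Y_t$ by the equation $\pi(s-x)=0$, where $\pi=(\be_1,\dots,\be_j)$. Form the Chow function
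\[
F(x,t;\be)=\prod_Y\prod_s\be_{j+1}(s-x).
\]
Let $f$ be a generating list of its Taylor coefficients in $\be$. Then $V(f)=X$.

Take a sequence of points off $X$ whose generic slices are unramified. Such points are dense. As in \S\ref{Sec.General}, a general $\be$ satisfies $\|\La_s\|\ls1$ and $|\be_{j+1}(s-x)|\asymp|s-x|$. The derivative of $s-x$ along $\eta_i(p)$ equals
\[
(\one-\La_s\pi)\big(\xi_i(s,t)-\xi_i(x,t)\big)=O(|s-x|).
\]
Thus $|DF\cdot\eta_i|\ls|F|$. As in Lemma \ref{Lem.Attached}, we get $|Df\cdot\eta_i|\ls|f|$. Integrating the fields, we see that $f$ is Lipschitz trivial. Now apply Theorem \ref{Thm.Main}.
\end{proof}

\begin{Example} (Comparison with the known statements, and sharpness.)
\begin{enumerate}[\bf i.]
\item Take a complex weighted-homogeneous ICIS with weights $\omega_1\le\dots\le\omega_n$. Perturb it by terms whose weights exceed those of the equations by at least $\max(1,\omega_n-\omega_1)$. This family is Lipschitz trivial by \cite{CSS}. So Theorem \ref{Thm.Main} applies, with no condition on the obstruction locus of \cite{KM}. Under that condition \cite{KM} gives more: analyticity off the origin and differentiability at the origin.
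\item Corollary \ref{Cor.Sets} applies along the strata of Mostowski's stratifications \cite{Mo}, hence to any family of sets at a generic parameter. There it joins the Lipschitz property of \cite{Va} with the arc-wise analyticity of \cite{PP1}. By \cite{PP2} it also applies to generically linearly Zariski equisingular families of surfaces in $\C^3$.
\item One cannot require $U=\one$, because bi-Lipschitz right equivalence has moduli \cite{HP}. Nor can one require $\phi_t$ to be differentiable at $o$, because of the cross-ratio in Whitney's family $x_1x_2(x_1-x_2)(x_1-(2+t)x_2)$.
\end{enumerate}
\end{Example}

\end{document}
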